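\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathrm{norm}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{{\cal O}}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\Large {\bf Smallest coincidence indices for $N$-fold symmetry}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3mm}

\begin{abstract}
The best possible fit between two rotated copies of a planar module with
$N$-fold symmetry is determined for $N=2p$, with $p$ any sufficiently large
prime. The smallest non-trivial coincidence index is exactly
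$q_p+1-|q_{-p}+1|$, where $q_k$ is the Perrin sequence, and the optimal
rotations come from the polynomial $t^3-t-1$. The same polynomial gives the
optimal rotations for a set of $N$ of positive lower density. No knowledge of
the class group is required: the proof combines the geometry of ideal lattices
with free probability.

The result is a cyclotomic counterpart of Smyth's theorem on non-reciprocal
polynomials. It gives sharp lower bounds for the heights of numbers of modulus
one, and for the norms of principal ideals not fixed by complex conjugation.
\end{abstract}

\section{Introduction}

Two grains of a crystal or quasicrystal that differ by a rotation may have a
fraction of their sites in common. On the level of the underlying module, the
reciprocal of this fraction is the coincidence index $\Sigma$, and the theory
of grain boundaries singles out the orientations for which $\Sigma$ is small.
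Pleasants, Baake and Roth \cite{PBR} showed that the coincidence rotations of a
planar module with $N$-fold symmetry are the numbers of modulus one in the
$n$th cyclotomic field, where $N=\mathrm{lcm}(n,2)$. For class number 1, the
indices can then be read off from the splitting of rational primes. In general,
however, only ideals from certain classes contribute, and the class group soon
becomes enormous. The smallest index was therefore computed in \cite{PBR} one
field at a time, with results such as 599 for $n=23$ and 5953 for $n=31$.

The same quantity has been studied in Diophantine geometry, because
$\log\Sigma(\gamma)/\phi(n)$ is the Weil height of the rotation $\gamma$.
Schinzel's lower bound for heights in CM fields \cite{Sch} leaves out precisely
the numbers of modulus one. For these, Amoroso and Dvornicich \cite{AD} proved
that $\Sigma>1$ implies $\Sigma\ge5^{\phi(n)/12}$. The constant was raised in
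\cite{IMPW}, and Okazaki \cite{Ok} recently obtained $7^{1/12}=1.176\ldots$,
the best constant that is valid for all $n$ at once. It is attained for $n=21$.
These arguments rest on congruences at small primes, and they leave open the
true growth rate for prime $n$, as well as the nature of the optimal rotations.

In this paper we find both, and in fact the exact minimum. Let $q_k$
$(k\in\ZZ)$ be the Perrin sequence, defined by $q_0=3$, $q_1=0$, $q_2=2$ and
$q_{k+3}=q_{k+1}+q_k$. We prove that, for every sufficiently large prime $n=p$,
the smallest coincidence index greater than 1 is
\begin{equation}\label{main}
   \Sigma_{\min}(p) \, = \, q_p+1-|q_{-p}+1| \; .
\end{equation}
The right hand side equals 599 for $p=23$ and 5953 for $p=31$. It grows like
$\theta^p$, where $\theta=1.324717\ldots$ is the real root of $t^3-t-1$. More
generally, we list all coincidence rotations of index at most
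$1.3248^{\phi(n)}$ whenever
\begin{equation}
   \kappa(n) \, := \sum_{\ell\mid n,\ \ell\ \mathrm{prime}}
   \frac{\log\ell}{\ell-1}
\end{equation}
is below an absolute constant. This covers a positive proportion of all $n$.
The constant, and hence the meaning of ``sufficiently large'', is not made
explicit.

The number $\theta$ is familiar from Smyth's theorem \cite{Sm1} as the least
Mahler measure of a non-reciprocal integer polynomial. That theorem cannot be
applied directly. A cyclotomic number is a polynomial in a root of unity, but
the Mahler measure of this polynomial is not controlled by the coincidence
index. Our main step is to show that, as $\kappa(n)\to0$, a rotation of index at
most $C^{\phi(n)}$ with $C<\sqrt2$ is a quotient of two sums of boundedly many
roots of unity. This resembles Loxton's theorem \cite{Lox} on cyclotomic
integers with bounded conjugates, but the presence of denominators calls for
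another method. We compare the rotation with a copy of it in which blocks of
coordinates have received random signs.

Section 2 introduces the rotations that will turn out to be optimal. In
Section 3 we pass to a limit of arbitrary rotations of small index. Section 4
treats the case where this limit is a rational function of roots of unity, and
Section 5 shows that there is no other case below $\sqrt2$. The main theorems
are collected in Section 6, and are followed by examples (Section 7), an
application (Section 8) and some concluding remarks. Three auxiliary facts are
proved in the Appendix.

\section{A cubic polynomial: the candidates}

Let $n\ge3$ be odd, $\xi=e^{2\pi i/n}$, $K=\QQ(\xi)$, $\OO=\ZZ[\xi]$ and
$d=\phi(n)$. A coincidence rotation is a number $\gamma\in K$ with
$|\gamma|=1$. All its conjugates have modulus one, too. Its index is the norm
of its numerator ideal, or equally of its denominator ideal, so that
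\begin{equation}
  \Sigma(\gamma) \, = \, [\OO:\OO\cap\gamma\OO] \, = \, [\OO+\gamma\OO:\OO] \; .
\end{equation}
The submodule $\OO\cap\gamma\OO$ is the coincidence site module (CSM). The
index is 1 exactly for the $N=2n$ roots of unity in $K$. Rotations and indices
do not change when $\OO$ is replaced by any other $n$-module
\cite[Section 6]{PBR}, so our results hold for all of them.

Put $P(t)=t^3-t-1$, with roots $\theta,\beta,\overline\beta$, where
$|\beta|<1$. For a root of unity $\zeta\in K$, consider the rotation
\begin{equation}
   \gamma_\zeta \, = \, P(\zeta)/P(\zeta^{-1}) \; .
\end{equation}
Since $-t^3P(t^{-1})-P(t)=t(t+1)$ and $P(-1)=-1$,
\begin{equation}\label{comax}
   P(t) \mbox{ and } P(t^{-1}) \mbox{ generate the unit ideal of }
   \ZZ[t,t^{-1}] \; .
\end{equation}
Numerator and denominator of $\gamma_\zeta$ are thus coprime, and
$\Sigma(\gamma_\zeta)=\N(P(\zeta))$.

Suppose that $\pm\zeta$ has odd order $m>1$, and let $\Phi_m$ be the cyclotomic
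polynomial. Then $\Sigma(\gamma_\zeta)^{\phi(m)/d}$ is the product of
$|\Phi_m(\pm\rho)|$ over the three roots $\rho$ of $P$. For fixed $|y|<1$, the
formula $\Phi_m(y)=\prod_{e\mid m}(1-y^e)^{\mu(m/e)}$ shows that
$\log|\Phi_m(y)|$ is bounded in $m$. As
$|\Phi_m(\pm\theta)|=\theta^{\phi(m)}|\Phi_m(\pm1/\theta)|$, we get
\begin{equation}\label{growth}
   \Sigma(\gamma_\zeta)^{1/d} \, = \, \theta\,\exp\bigl(O(1/\phi(m))\bigr) \; .
\end{equation}

For a prime $n=p$ the norms are explicit. We have
$q_k=\theta^k+\beta^k+\overline\beta{}^k$ and
$\prod\rho=\prod(\rho-1)=\prod(\rho+1)=1$. Hence, for $p\nmid a$,
\begin{equation}\label{perrin}
\begin{split}
  \Sigma(\gamma_{\xi^a}) &= \prod_\rho(\rho^p-1) = q_p-q_{-p} =: m_+ \; ,\\
  \Sigma(\gamma_{-\xi^a}) &= \prod_\rho(\rho^p+1) = q_p+q_{-p}+2 =: m_- \; .
\end{split}
\end{equation}
Products of this kind go back to Pierce and Lehmer \cite{Leh}. The smaller of
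$m_+$ and $m_-$ is the right hand side of (\ref{main}). It remains to show that
no other rotation does better.

\section{Arbitrary rotations: passage to a limit}

\subsubsection*{Ideal lattices have no dense sublattices}

We regard $x\in K$ as the function $\sigma\mapsto\sigma x$ on the Galois group,
and write $\av$ for the average over that group. A {\em weight} is a positive
function $w$ on the Galois group with $w(\overline\sigma)=w(\sigma)$. The
following inequality, proved in the Appendix, is the only way in which the
coincidence index enters Sections 3--5.

\begin{fact}\label{gram}
Let $w$ be a weight, and let $u_1,\ldots,u_k\in\OO+\gamma\OO$ be linearly
independent over $\QQ$. Then
\[
  \frac1k\log\det\bigl(\av(w\,u_a\overline{u_b})\bigr)_{a,b} \; \ge \;
  \av(\log w)-\frac2d\log\Sigma(\gamma)-\kappa(n) \; .
\]
\end{fact}

\subsubsection*{Sequences of rotations}

Until the end of Section 5, we fix odd integers $n_i\ge3$ and coincidence
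rotations $\gamma_i$ in the corresponding fields $K_i$ such that
\begin{equation}\label{seq}
   \kappa(n_i)\to0 \qquad\mbox{and}\qquad
   \Sigma(\gamma_i)^{1/d_i}\to C<\infty \; .
\end{equation}
The least prime factor of $n_i$ then tends to infinity. Also $d_i/n_i\to1$,
because $d/n\ge e^{-\kappa(n)}$ for odd $n$. We fix a non-principal ultrafilter
on the indices $i$. Limits in $i$, and the phrase ``almost all $i$'', refer to
it.

Let $\KK$ be the ultraproduct of the $K_i$, that is, the field of sequences
$(x_i)$ modulo equality for almost all $i$. It contains $\gamma=(\gamma_i)$ and
the group $\Gamma$ of all sequences $\chi=(\chi_i)$ of $n_i$th roots of unity.
This group is torsion-free. A root of unity of order $m$ has average
$\mu(m)/\phi(m)$, so
\begin{equation}\label{orth}
   \lim_i\av(\chi_i)=0 \qquad (\chi\in\Gamma,\ \chi\ne1) \; .
\end{equation}
Thus the elements of $\Gamma$ are orthonormal in the limit. In particular, the
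group ring $\ZZ[\Gamma]$ is embedded in $\KK$. Complex conjugation acts on it
by $\chi\mapsto\chi^{-1}$.

\subsubsection*{The lattice of relations}

For a finite non-empty set $F\subset\Gamma$, let $\ZZ[F]$ be the lattice with
orthonormal basis $F$, and put
\begin{equation}
  \Lambda_F \, = \, \{(U,V)\in\ZZ[F]^2 \; \mid \; U+\gamma V=0\} \; .
\end{equation}
Define $\Lambda_{F,i}$ in the same way in $K_i$. By the determinant of a
lattice we always mean its Gram determinant.

The map $(U,V)\mapsto U_i+\gamma_iV_i$ has norm at most $\sqrt2+o(1)$, by
(\ref{orth}). Its rank $k$ is the same for almost all $i$. Since its kernel
$\Lambda_{F,i}$ is primitive, the projection of $\ZZ[F]^2$ orthogonal to the
kernel has determinant $1/\det\Lambda_{F,i}$. The image of the map therefore
has determinant at most $(2+o(1))^k/\det\Lambda_{F,i}$. Fact \ref{gram}, with
$w=1$, now gives $\det\Lambda_{F,i}\le(2C^2+o(1))^k$. Only finitely many
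sublattices of $\ZZ[F]^2$ have determinant below a given bound. So
$\Lambda_{F,i}$ is the same lattice for almost all $i$, and we have:

\begin{prop}\label{rel}
For almost all $i$, $\Lambda_{F,i}=\Lambda_F$. Moreover,
$\det\Lambda_F\le(2C^2)^{2|F|-\rk\,\Lambda_F}$.
\end{prop}

We call $\gamma$ {\em rational} if it is a quotient of two elements of
$\ZZ[\Gamma]$. Otherwise, $\Lambda_F=0$ for every $F$.

\section{The rational case}

Let $\gamma=A/B$. We may take $A$ and $B$ coprime in a ring $\ZZ[\Gamma_1]$,
where $\Gamma_1\simeq\ZZ^r$ is a subgroup of $\Gamma$ with $r\ge1$. This is a
ring of Laurent polynomials, so it has unique factorization, and its units are
the $\pm\chi$ with $\chi\in\Gamma_1$. From $A\overline A=B\overline B$ we see
that $A$ is a unit times $\overline B$. Let
$M(B)=\exp\int_{\TT^r}\log|B|$ be the Mahler measure, $\TT$ being the unit
circle.

\subsubsection*{Index and Mahler measure}

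Let $F$ be a large cube in $\Gamma_1$. By coprimality,
\[
  \Lambda_F=\{(-AZ,BZ)\mid Z\in\ZZ[F']\} \; ,
\]
where $F'$ is a box and $|F'|/|F|\to1$ as $F$ grows. The Gram matrix of
$\Lambda_F$ has the entries $\int2|B|^2\chi\overline{\chi'}$ with
$\chi,\chi'\in F'$. Let $\varphi_j$ be an orthonormal basis of eigenvectors,
viewed as functions on $\TT^r$. By Jensen's inequality, the $j$th eigenvalue is
at least $\exp\int|\varphi_j|^2\log(2|B|^2)$. Since
$\sum_j|\varphi_j|^2=|F'|$ identically, Proposition \ref{rel} yields
\[
  (2M(B)^2)^{|F'|} \, \le \, \det\Lambda_F \, \le \, (2C^2)^{2|F|-|F'|} \; .
\]
Letting $F$ grow, we obtain
\begin{equation}\label{MC}
   M(B)\le C \; .
\end{equation}

\subsubsection*{Smyth's theorem}

We use two published results. The first is due to Smyth; see \cite{Sm1},
\cite[Section 5.1]{Sm2} and \cite[Theorem 15]{DD}. Let $Q\in\ZZ[t]$ be
irreducible, with $Q(0)\ne0$, and non-reciprocal, i.e.,
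$t^{\deg Q}Q(1/t)\ne\pm Q(t)$. Then $M(Q)\ge\theta$, and even
$M(Q)>\theta+10^{-4}$ unless $Q$ has a root $(\pm\theta)^{1/k}$ with
$k\in\ZZ\setminus\{0\}$. In the exceptional case, $Q$ equals $P(\pm t^k)$ up to
a unit of $\ZZ[t,t^{-1}]$. Indeed, $P(\pm t^k)$ is irreducible, since it has
measure $\theta$ and all its irreducible factors are non-reciprocal by
(\ref{comax}). The second result is Lawton's theorem \cite{Law}, by which
$B_m(t):=B(t,t^m,\ldots,t^{m^{r-1}})$ satisfies $M(B_m)\to M(B)$ as
$m\to\infty$.

Assume now that $C<\theta+10^{-4}$. By (\ref{MC}), for large $m$ the polynomial
$B_m$ has at most one non-reciprocal irreducible factor, and such a factor is
exceptional. Therefore
\begin{equation}\label{ident}
  B_m(t^{-1})\,P(st^{-k}) \, = \, \pm\,t^j\,B_m(t)\,P(st^k) \; ,
\end{equation}
where $s=\pm1$ and $j,k\in\ZZ$ depend on $m$. The value $k=0$ covers the case
without such a factor.

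Take the ultrapower $\Gamma'$ of the group $t^{\ZZ}$ with respect to $m$. It is
torsion-free, and our substitutions embed $\Gamma_1$ in it. As (\ref{ident})
has a bounded number of terms, it turns into an identity
$\overline B\,P(sy^{-1})=\pm\chi\,B\,P(sy)$ in $\ZZ[\Gamma']$, with
$\chi,y\in\Gamma'$. Then $P(sy^{-1})$ divides $B$, by (\ref{comax}).
Conversely, $B$ divides $P(sy^{-1})$, because $B$ and $\overline B$ are coprime
in $\ZZ[\Gamma_1]$ and $\ZZ[\Gamma']$ is a free $\ZZ[\Gamma_1]$-module. So $B$
is a signed monomial times $P(sy^{-1})$. If $y\ne1$, then $y$ is a quotient of
two monomials of $B$. In any case $y\in\Gamma_1$, and we have:

\begin{prop}\label{rat}
If $\gamma$ is rational and $C<\theta+10^{-4}$, then for almost all $i$ there
are roots of unity $\varepsilon,\zeta\in K_i$ with
$\gamma_i=\varepsilon\gamma_\zeta$.
\end{prop}

\section{Beyond the rational case}

Throughout this section, $\gamma$ is {\em not} rational. Our aim is the
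inequality $C\ge\sqrt2$.

\subsubsection*{A limiting measure}

By (\ref{orth}) and Bessel's inequality, for each $k\in\ZZ$ only countably many
$\chi\in\Gamma$ have $\lim\av(\gamma_i^k\chi_i)\ne0$. Let $\Gamma_0$ be the
countable group generated by all of these. Let $X$ be its compact dual group,
with Haar probability measure $dx$. The function
$(k,\chi)\mapsto\lim\av(\gamma_i^k\chi_i)$ is positive definite on
$\ZZ\times\Gamma_0$. By Bochner's theorem, there is a probability measure
$\lambda$ on $\TT\times X$ with
\begin{equation}\label{lambda}
  \int z^k\chi(x)\,d\lambda(z,x) \, = \, \lim_i\av(\gamma_i^k\chi_i) \; .
\end{equation}
These numbers are real, so $\lambda$ is invariant under
$(z,x)\mapsto(\overline z,x^{-1})$. Functions with the same invariance will be
called {\em symmetric}. By (\ref{orth}), $\lambda$ projects to $dx$, so we may
write $d\lambda=d\nu_x(z)\,dx$ with probability measures $\nu_x$ on $\TT$. One
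can think of $\nu_x$ as the distribution of the conjugates of $\gamma$, once
the values of all relevant roots of unity are known.

A trigonometric polynomial $f=\sum c_{k,\chi}z^k\chi(x)$ gives rise to
functions $f_i=\sum c_{k,\chi}\gamma_i^k\chi_i$. For almost all $i$, every
value of $f_i$ is a value of $f$. This is because the $\chi$ that occur lie in
a free abelian group of finite rank, and any assignment of values in $\TT$ to a
basis of that group extends to a character of $\Gamma_0$.

We also fix a F{\o}lner sequence of finite sets $F\subset\Gamma_0$, which means
that $|F\triangle\chi F|/|F|\to0$ for every $\chi\in\Gamma_0$.

\subsubsection*{No heavy atoms}

By Proposition \ref{rel}, the $2|F|$ numbers $\chi_i$ and $\gamma_i\chi_i$
$(\chi\in F)$ are linearly independent over $\QQ$ for almost all $i$. Let
$G_F(w)$ be the Gram matrix of the functions $\chi(x)$ and $z\chi(x)$ in
$L^2(w\lambda)$. If $w$ is a strictly positive symmetric trigonometric
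polynomial, Fact \ref{gram} with the weights $w_i$ gives
\begin{equation}\label{limgram}
  \frac1{2|F|}\log\det G_F(w) \, \ge \, \int\log w\,d\lambda-2\log C \; .
\end{equation}
By approximation in $L^1(\lambda)$, with $F$ fixed, this extends to all
measurable symmetric $w$ that are bounded away from $0$ and $\infty$.

The matrix $G_F(w)$ is the compression to $\mathrm{span}(F)\otimes\CC^2$ of
multiplication by $G(x)$, the $2\times2$ Gram matrix of $1$ and $z$ in
$L^2(w(\cdot,x)\nu_x)$. The commutator of this multiplication with the
projection has squared Hilbert--Schmidt norm $o(|F|)$. As in Szeg\H{o}'s limit
theorem, it follows that $|F|^{-1}\Tr\,G_F(w)^j\to\int\Tr\,G(x)^j\,dx$ for
all $j$. We approximate $\log(t+\delta)$ by polynomials and then let
$\delta\downarrow0$. In this way, (\ref{limgram}) implies
\begin{equation}\label{szego}
  \frac12\int\log\det G(x)\,dx \, \ge \, \int\log w\,d\lambda-2\log C \; .
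\end{equation}

Let $X_0$ be the set of $x$ for which $\nu_x$ has an atom $z_x$ of mass
$b(x)>1/2$. Given $0<\delta<1$, put $w(z,x)=\delta$ if $x\in X_0$ and
$z\ne z_x$, and $w=1$ otherwise. This function is measurable, since
$(z,x)\mapsto\nu_x(\{z\})$ is, and it is symmetric $\lambda$-almost everywhere.
We always have $\det G(x)\le1$. On $X_0$, the basis $1,\,z-z_x$ shows that
$\det G(x)\le4\delta$. Also,
$\int\log w\,d\lambda=\log\delta\int_{X_0}(1-b)\,dx$. Thus (\ref{szego}) gives
\[
  \log(1/\delta)\int_{X_0}\bigl(b(x)-\tfrac12\bigr)\,dx \, \le \,
  \log2+2\log C \; .
\]
Since $\delta$ is arbitrary, $X_0$ is a null set:
\begin{equation}\label{atoms}
  \mbox{for almost every $x$, the measure $\nu_x$ has no atom of mass $>1/2$.}
\end{equation}

\subsubsection*{An inequality for sign changes}

We now work at a fixed stage and drop the index $i$. Consider the functions on
the set of {\em all} $n$th roots of unity $\zeta$, with the inner product
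$\frac1n\sum_\zeta f(\zeta)\overline{g(\zeta)}$ and the orthonormal basis
$e_j(\zeta)=\zeta^j$, $j\in\ZZ/n\ZZ$. We identify $\sigma$ with the primitive
root $\sigma\xi$. Let $R$ be the unitary operator that multiplies by
$\sigma\gamma$ at $\sigma\xi$, and by 1 at the imprimitive roots. Let $\Pi$ be
the projection onto the functions supported on the primitive roots. Then
$\Pi e_j$ and $\Pi Re_j$ are the elements $\xi^j$ and $\gamma\xi^j$ of
$\OO+\gamma\OO$, with inner products scaled by $d/n\ge e^{-\kappa(n)}$.

Let $S$ be any operator with $Se_j=\pm e_j$ for all $j$, and put
\[
  W=RSR^*S \; , \qquad H_\pm=1\pm\tfrac12(S+RSR^*) \; .
\]
Then
\begin{equation}\label{HH}
  H_++H_-=2 \; , \qquad H_+H_-=\tfrac14(2-W-W^*)=\tfrac14|1-W|^2 \; .
\end{equation}
Moreover, $H_+=\sum vv^*$, where $v$ runs through the vectors $e_j$ and $Re_j$
with $Se_j=e_j$. Let $k$ be the rank of the vectors $\Pi v$, so that
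$k\ge\rk\,H_+-(n-d)$. By Fact \ref{gram}, any $k$ independent ones among them
have Gram determinant at least $c^k\ge c^n$, where
\[
   c \, = \, e^{-2\kappa(n)}\,\Sigma(\gamma)^{-2/d} \, \le \, 1 \; .
\]
By the Cauchy--Binet formula, the product of the $k$ non-zero eigenvalues of
$\Pi H_+\Pi$ is then at least $c^n$. By interlacing, so is the product of the
$k$ largest eigenvalues of $H_+$. For $0<\delta<1$, we deduce
\[
  \det(\delta+H_+) \, \ge \, c^n\,\delta^{\,\dim\ker H_++n-d} \; .
\]
Replacing $S$ by $-S$ gives the same bound for $H_-$. We multiply the two and
use (\ref{HH}):
\begin{equation}\label{signs}
  \det\bigl(\delta^2+2\delta+\tfrac14|1-W|^2\bigr) \, \ge \,
  c^{2n}\,\delta^{\,\dim\ker(1-W)+2(n-d)} \; .
\end{equation}
The factor $\frac14$ on the left will produce the constant $\sqrt2$. To exploit
it, we must choose $S$ so that $1-W$ has a small kernel and a determinant that
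is not too large.

\subsubsection*{Random signs and freeness}

Recall that two unitaries $u,u'$ in an algebra with a tracial state $\tau$ are
{\em free} if $\tau$ vanishes on every product of functions taken alternately
of $u$ and of $u'$, each of trace zero. Free pairs exist for any prescribed
spectral measures \cite{VDN}. We need two more facts, again proved in the
Appendix.

\begin{fact}\label{words}
Let $\ZZ/n\ZZ$ be partitioned into cells of size at most $L$. Let $S$ be the
diagonal matrix that carries an independent uniform random sign on each cell.
If $k\ge2$, and $A_1,\ldots,A_{k-1}$ are matrices of operator norm at most $1$
whose entries have modulus at most $\delta$, then
$\|\EE(SA_{k-1}S\cdots SA_1S)\|\le c_kL\delta$, where $c_k$ depends only
on $k$.
\end{fact}

\begin{fact}\label{free}
Let $u,u'$ be free unitaries, both with spectral measure $\nu$, and let
$\widetilde\nu$ be the spectral measure of $uu'^*$. Then
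$\int\log|1-z|\,d\widetilde\nu\le0$. If $\nu$ has no atom of mass $>1/2$, then
$\widetilde\nu(\{1\})=0$.
\end{fact}

For $F$ in our F{\o}lner sequence, let $F_i\subset\ZZ/n_i\ZZ$ be the set of
exponents of the $\chi_i$, $\chi\in F$. We construct cells by Broder's device
of minimal labels \cite{Br}. Give the residues mod $n_i$ independent uniform
labels in $[0,1]$, and send $j$ to the element of $j+F_i$ with the smallest
label. The fibres of this map are the cells, and they have size at most $|F|$.
Let $S$ carry independent random signs on them. If $a$ is the exponent of
$\chi_i$, the residues $j$ and $j+a$ lie in different cells with probability at
most $|F\triangle\chi F|/|F|$, for almost all $i$. Multiplication by $\zeta^a$,
which we also denote by $\chi_i$, is the shift $e_j\mapsto e_{j+a}$. Hence
\begin{equation}\label{comm}
  \frac1{n_i}\,\EE\,\|S\chi_i-\chi_iS\|_{\mathrm{HS}}^2 \, \le \,
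  4\,|F\triangle\chi F|/|F| \; .
\end{equation}

Replacing $\gamma_i$ by $R$, we regard each $f_i$ as an operator. For almost
all $i$ its norm is at most $\|f\|_\infty$, for the reason given earlier. Since
$d_i/n_i\to1$, its normalized trace tends to $\int f\,d\lambda$. For
trigonometric polynomials $f^1,\ldots,f^{2k}$, define
\[
  \Psi_F(f^1,\ldots,f^{2k}) \, = \, \lim_i\frac1{n_i}\,
  \EE\,\Tr\,(f_i^1Sf_i^2S\cdots f_i^{2k}S) \; .
\]
For each $a$, its modulus is at most
$\|f^a\|_{L^2(\lambda)}\prod_{b\ne a}\|f^b\|_\infty$. Every bounded measurable
function is an $L^2(\lambda)$-limit of trigonometric polynomials with the same
bound. So $\Psi_F$ extends to such functions, with the same estimate. Let
$\Psi$ be the limit of $\Psi_F$ along a non-principal ultrafilter on the
F{\o}lner sequence, and write $\langle f\rangle(x)=\int f(z,x)\,d\nu_x(z)$. The
form $\Psi$ is multilinear and invariant under cyclic shifts of its arguments.
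It also obeys three rules.
\begin{itemize}
\item[(a)] A bounded function of $x$ alone may be moved, as a factor, from one
  argument to the next. For characters this follows from (\ref{comm}), and in
  general by approximation.
\item[(b)] $\Psi(\ldots,f,1,g,\ldots)=\Psi(\ldots,fg,\ldots)$ and
  $\Psi(f,1)=\int f\,d\lambda$. This holds because $S^2=1$.
\item[(c)] $\Psi(f^1,\ldots,f^{2k})=0$ if $\langle f^a\rangle=0$ for all $a$.
\end{itemize}
To prove (c), let $f$ be a trigonometric polynomial. The matrix of $f_i$ is
circulant. Up to a uniform error $o(1)$, its entries are the averages of $f_i$
times the various $n_i$th roots of unity. Choosing an entry of largest modulus
for each $i$ defines some $\chi\in\Gamma$. The limit of these entries is 0 if
$\chi\notin\Gamma_0$, by the definition of $\Gamma_0$, and it is
$\int\langle f\rangle\chi\,dx$ if $\chi\in\Gamma_0$. In both cases its modulus
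is at most $\|\langle f\rangle\|_2$. We apply Fact \ref{words} conditionally on
the labels. For arguments bounded by 1, it gives
\[
  |\Psi_F(f^1,\ldots,f^{2k})| \, \le \,
  c_{2k}\,|F|\,\max_a\|\langle f^a\rangle\|_2 \; .
\]
This passes to measurable arguments by approximation. So (c) holds already for
each $\Psi_F$.

These rules determine $\Psi$. Indeed, split each $f^a$ into
$\langle f^a\rangle$ and $f^a-\langle f^a\rangle$, and expand. One term
vanishes by (c). All others are shortened or evaluated by (a) and (b). Now let
$u,u'$ be free with respect to a trace $\tau_x$, both with spectral measure
$\nu_x$. The form
\[
  \int\tau_x\bigl(f^1(u,x)\,f^2(u',x)\cdots
  f^{2k-1}(u,x)\,f^{2k}(u',x)\bigr)\,dx
\]
has all the properties just listed, so it equals $\Psi$.

Let $\mu_F$ be the limit in $i$ of the expected eigenvalue distribution of
$W=RSR^*S$. Its $k$th moment is $\Psi_F(z,\overline z,\ldots,z,\overline z)$.
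We have thus shown that $\mu_F$ converges weakly, along our ultrafilter, to
\[
   \mu \, = \, \int\widetilde{\nu_x}\,dx \; .
\]
By (\ref{atoms}) and Fact \ref{free}, $\mu(\{1\})=0$ and
$\int\log|1-z|\,d\mu\le0$.

Finally, take logarithms and expectations in (\ref{signs}), divide by $n_i$,
and pass to the limit, first in $i$ and then in $F$. The mass of the closed set
$\{1\}$ is upper semicontinuous under weak convergence, so the contribution of
$\ker(1-W)$ disappears. What remains is
\[
  \int\log\bigl(\delta^2+2\delta+\tfrac14|1-z|^2\bigr)\,d\mu \, \ge \,
  -4\log C \; .
\]
As $\delta\downarrow0$, the left hand side decreases to
$-\log4+2\int\log|1-z|\,d\mu\le-\log4$. We have proved:

\begin{prop}\label{irr}
If $\gamma$ is not rational, then $C\ge\sqrt2$.
\end{prop}

\section{The smallest indices}

Suppose that there were $n$ with $\kappa(n)$ arbitrarily small, each admitting
a rotation of index at most $1.3248^{\phi(n)}$ that is not of the form
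$\varepsilon\gamma_\zeta$. Such $n$ are odd once $\kappa(n)<\log2$. We could
then form a sequence (\ref{seq}) of these rotations, with
\[
  C \, \le \, 1.3248 \, < \, \theta+10^{-4} \, < \, \sqrt2 \; .
\]
Its limit would be rational by Proposition \ref{irr}, and Proposition \ref{rat}
would give a contradiction. Conversely, $\gamma_{\pm1}=1$, and by
(\ref{growth}) every other $\gamma_\zeta$ has
$1<\Sigma(\gamma_\zeta)\le1.3248^{\phi(n)}$ when $\kappa(n)$ is small.

For small $\kappa(n)$, distinct $\zeta\ne\pm1$ also give distinct CSMs.
Otherwise, some $\gamma_\zeta/\gamma_{\zeta'}$ with $\zeta\ne\zeta'$ would be a
root of unity, along a sequence with $\kappa\to0$. In $\ZZ[\Gamma]$ we would
then have $P(\zeta')=\pm\chi P(\zeta)$, by (\ref{comax}), where $\zeta=\pm y$
and $\zeta'=\pm y'$ with $y,y'\in\Gamma\setminus\{1\}$. In a torsion-free
group, the equality of supports $\{1,y',y'^3\}=\chi\{1,y,y^3\}$ forces $y'=y$
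and $\chi=1$. Comparing coefficients then gives $\zeta'=\zeta$. Altogether, we
obtain

\begin{theorem}\label{class}
There is an absolute constant $\kappa_0>0$ with the following property. If
$n\ge3$ and $\kappa(n)<\kappa_0$, the coincidence rotations of an $n$-module
with $1<\Sigma\le1.3248^{\phi(n)}$ are precisely
\[
   \varepsilon\,\frac{\zeta^3-\zeta-1}{\zeta^{-3}-\zeta^{-1}-1} \; ,
\]
where $\varepsilon$ and $\zeta\ne\pm1$ are $2n$th roots of unity. Such a
rotation has index $\N(\zeta^3-\zeta-1)$, and there are exactly $2n-2$
corresponding CSMs. In particular, the least Weil height of a number of modulus
one in $\QQ(e^{2\pi i/n})$, other than a root of unity, tends to
$\log\theta=0.28119\ldots$ as $\kappa(n)\to0$.
\end{theorem}

Since $\kappa(p)\to0$ for primes $p$, Eq.~(\ref{perrin}) turns this into

\begin{theorem}\label{prime}
For every sufficiently large prime $p$, the Dirichlet series that counts the
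CSMs of a $p$-module (which has $2p$-fold symmetry) by their index is
\[
  1+\frac{p-1}{(q_p-q_{-p})^s}+\frac{p-1}{(q_p+q_{-p}+2)^s}+\cdots \; ,
\]
where all further terms belong to indices greater than $1.3248^{p-1}$. The
smallest non-trivial index of a coincidence rotation is
$\Sigma_{\min}(p)=q_p+1-|q_{-p}+1|$.
\end{theorem}

\noindent{\bf Remark 1}\quad The $n$ covered by Theorem \ref{class} have
positive lower density. Indeed, the integers without prime factors $\le y$ have
positive density, and the mean value of $\kappa$ on them is
$\sum_{\ell>y}\log\ell/(\ell(\ell-1))$. This is less than $\kappa_0/2$ for
large $y$.

\medskip
\noindent{\bf Remark 2}\quad Some condition on $n$ is necessary. The rotation
of index 7 for $n=21$ \cite{AD} has index $7^{\phi(n)/12}$ for every multiple
$n$ of 21.

\section{Examples: $N=$ 14, 22, 26, 34, 38, 46, 58, and 62}

Theorem \ref{prime} does not say where the large primes begin. The available
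data suggest that (\ref{main}) is correct from $p=7$ on. The table lists the
two indices of Eq.~(\ref{perrin}).
\[
\begin{array}{|c|cccccccc|}
\hline
p      & 7 & 11 & 13 & 17 & 19 & 23 & 29 & 31\\
\hline
q_p    & 7 & 22 & 39 & 119 & 209 & 644 & 3480 & 6107\\
q_{-p} & -1 & -1 & 12 & -18 & -20 & 45 & -1 & 154\\
\hline
m_+    & 8 & 23 & 27 & 137 & 229 & 599 & 3481 & 5953\\
m_-    & 8 & 23 & 53 & 103 & 191 & 691 & 3481 & 6263\\
\hline
\end{array}
\]

For $p\le19$ the class number is 1. By \cite[Section 3]{PBR}, the smallest
index is then the least $\ell^f$, where $\ell$ is a prime of odd order $f$
mod $p$. This gives 8, 23, 27, 103 and 191, in agreement with (\ref{main}).

For $p=23$, the series computed in \cite[Section 6]{PBR} begins with
$1+22/599^s+22/691^s$. These are exactly the three terms of
Theorem \ref{prime}. For $p=31$, the minimum 5953 found there, with
multiplicity 30, also agrees.

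For $p=29$, the minimum tabulated in \cite{PBR} is 4931. That entry has to be
lowered, because $\gamma_\xi$ has index $3481=59^2$ by (\ref{perrin}).

\section{Application to norms and class groups}

Amoroso and Dvornicich \cite{AD} observed that lower bounds for heights give
lower bounds for norms of principal ideals, and hence for orders of ideal
classes. Their argument now leads to an exact answer for the norms.

Let $\alpha\in\OO$ with $\alpha\OO\ne\overline\alpha\OO$. Then
$\alpha/\overline\alpha$ is a coincidence rotation with
$1<\Sigma\le\N(\alpha)$. The hypothesis holds whenever $\N(\alpha)$ is a prime
not dividing $n$, because such a prime splits completely. It also holds when
$\alpha$ generates a positive power of an ideal
$\mathfrak a\ne\overline{\mathfrak a}$. Together with (\ref{perrin}), this
gives

\begin{theorem}
Let $p$ be a sufficiently large prime and $\xi=e^{2\pi i/p}$. The least norm of
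a principal ideal of $\ZZ[\xi]$ that is not fixed by complex conjugation is
$\Sigma_{\min}(p)=q_p+1-|q_{-p}+1|$. No smaller rational prime, apart from $p$,
is the norm of an element of $\ZZ[\xi]$. The class of an ideal
$\mathfrak a\ne\overline{\mathfrak a}$ has order at least
$\log\Sigma_{\min}(p)/\log\N(\mathfrak a)$.
\end{theorem}

\section{Concluding remarks}

The full set of coincidence indices depends on the class group and becomes
intractable as $N$ grows. We have seen that its lower end behaves in the
opposite way. For all large primes, and for a positive proportion of all $n$,
the best-fitting orientations come from one cubic polynomial. For primes, their
indices are given by a linear recurrence.

Two questions remain open. Our compactness argument gives no value for
$\kappa_0$, so the validity of (\ref{main}) for every prime $p\ge7$ is only a
conjecture. Also, the case where $\kappa(n)$ is not small is untouched. There,
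rotations inherited from small subfields compete with the ones found here, and
the answer must depend on the divisors of $n$.

\section*{Appendix: proofs of the facts}

\noindent{\bf Fact 1}\quad We use the canonical filtration of Stuhler and
Grayson \cite{St,Gr}. Give $K\otimes\RR$ the Euclidean inner product
$\av(wx\overline y)$. For a $\QQ$-subspace $V\subset K$, let $D(V)$ be the
logarithm of the determinant of $V\cap(\OO+\gamma\OO)$. Only finitely many $V$
have $D(V)$ below a given bound, so $D(V)/\dim V$ attains its minimum over
$V\ne0$. By the standard inequality $D(V+V')+D(V\cap V')\le D(V)+D(V')$, a sum
of minimizers is again a minimizer. So there is a unique largest one.
Multiplication by $\xi$ is an isometry that preserves $\OO+\gamma\OO$, hence it
preserves this subspace. The subspace is thus a non-zero ideal of the field
$K$, and equals $K$.

The left hand side of Fact \ref{gram} is therefore at least $D(K)/d$. The
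discriminant of $K$ has modulus $(ne^{-\kappa(n)})^d$ \cite[Prop.~2.7]{W}, so
\[
  D(K)/d \, = \, \av(\log w)+\log(n/d)-\kappa(n)-\frac2d\log\Sigma(\gamma) \; ,
\]
and $n\ge d$ finishes the proof.

\medskip
\noindent{\bf Fact 2}\quad Freeness produced by random signs and matrices with
small entries is a known phenomenon, see \cite{AF}. The factorization below is
in the spirit of \cite{MS}. Write $S=\sum_Ts_TP_T$, where $P_T$ projects onto
the cell $T$. By the moment--cumulant formula, the expectation in question is a
linear combination, with coefficients depending only on $k$, of the operators
\[
  Z_\pi \, = \, \sum P_{T_k}A_{k-1}P_{T_{k-1}}\cdots A_1P_{T_1} \; .
\]
Here $\pi$ is a partition of $\{1,\ldots,k\}$ without singletons, and the sum
runs over all $(T_1,\ldots,T_k)$ that are constant on each block of $\pi$.

Attach to each block an auxiliary Hilbert space with an orthonormal basis
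$(b_T)$. If $a$ is the first element of its block, let $Y_a$ be the isometry
$v\mapsto\sum_TP_Tv\otimes b_T$. If $a$ is the last element, let $Y_a$ be the
adjoint of this map. Otherwise, let $Y_a$ be the projection
$\sum_TP_T\otimes b_Tb_T^*$. All operators act trivially on any other auxiliary
spaces present. Then $Z_\pi=Y_kA_{k-1}Y_{k-1}\cdots A_1Y_1$ is a product of
contractions.

The element 1 is first in its block and $k$ is not. So there is an $a$ that is
first in its block while $a+1$ is not. We claim that
\[
  \|Y_{a+1}A_aY_a\| \, \le \, \max_{T,T'}\|P_{T'}A_aP_T\| \, \le \, L\delta \; .
\]
If $a$ and $a+1$ share a block, this is clear, as only the diagonal blocks
$P_TA_aP_T$ occur. If not, expand the input as $v=\sum v_{T'}\otimes b_{T'}$ in
the space attached to the block of $a+1$. The output is the sum of the vectors
$P_{T'}A_aP_Tv_{T'}\otimes b_T$, possibly tensored with $b_{T'}$. These are
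mutually orthogonal, and $\sum_{T,T'}\|P_Tv_{T'}\|^2=\|v\|^2$. The claim
follows, and so $\|Z_\pi\|\le L\delta$.

\medskip
\noindent{\bf Fact 3}\quad If $\int z\,d\nu=0$, all moments of $uu'^*$ of
non-zero order vanish by freeness. Then $\widetilde\nu$ is Haar measure and
both assertions hold. Assume that $\int z\,d\nu\ne0$. For a probability measure
$\rho$ on $\TT$, define an analytic self-map $\eta_\rho$ of the unit disc by
\[
  \frac1{1-\eta_\rho(t)} \, = \, \int\frac{d\rho(z)}{1-tz} \; .
\]
Let $\overline\nu$ be the spectral measure of $u'^*$, and put
$\eta=\eta_{\widetilde\nu}$. The subordination theorem \cite{Bi,BB} provides
analytic self-maps $\omega_1,\omega_2$ of the disc, vanishing at 0, such that
\[
  \eta=\eta_\nu\circ\omega_1=\eta_{\overline\nu}\circ\omega_2 \; , \qquad
  \omega_1(t)\,\omega_2(t)=t\,\eta(t) \; .
\]
Since $uu'^*$ and its adjoint have the same spectral measure, $\eta$ is real on
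$(-1,1)$. Also, $\eta_{\overline\nu}(t)=\overline{\eta_\nu(\overline t)}$, and
$\eta_\nu$ is injective near 0. Hence $\omega_2(r)=\overline{\omega_1(r)}$ for
small real $r$, and then for all $0<r<1$. With $\omega=\omega_1(r)$, this says
that
\[
   r\,\eta(r) \, = \, |\omega|^2 \; .
\]
In particular $0\le\eta(r)<1$. The derivative of
$\int\log|1-rz|\,d\widetilde\nu$ is $-\eta(r)/(r(1-\eta(r)))\le0$, so this
integral is non-positive. As $r|1-z|^2\le|1-rz|^2$, the first assertion follows
on letting $r\uparrow1$.

The second assertion is a case of Belinschi's description of atoms \cite{Be},
and can be seen as follows. Suppose that $\widetilde\nu(\{1\})=a>0$. As
$r\uparrow1$, we have $1-\eta(r)\sim(1-r)/a$, and thus
$1-|\omega|^2\sim(1-r)(1+1/a)$. Since $\eta(r)=\eta_\nu(\omega)$ is real,
\[
  \int\frac{(1-|\omega|^2)^2}{|1-\omega z|^2}\,d\nu(z) \, = \,
  (1-|\omega|^2)\,\frac{1+\eta(r)}{1-\eta(r)} \; \longrightarrow \; 2(1+a) \; .
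\]
The integrand is at most 4. Along a sequence on which $\omega$ converges, it
tends to 0 except at one point. So $\nu$ has an atom of mass at least
$(1+a)/2>1/2$.

\end{document}
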